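\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ea}{E_{\textup{at}}}
\newcommand{\Ha}{H_{\textup{at}}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Ionization and the van der Waals Law for Lithium Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anapolitanos and Hofacker recently proved that moving electrons between well-separated hydrogen and helium atoms always raises the energy. We extend this to all mixtures of hydrogen, helium and lithium. In particular, the ionization energy of lithium exceeds its electron affinity. We also prove that the ground state of lithium is a rotation invariant spin doublet. Together, these results remove both hypotheses of the van der Waals law of Anapolitanos and Sigal for such mixtures. The main step is a lower bound for the lithium anions in which the correlation of the two inner electrons is accounted for by a dilated helium ground state.
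\end{abstract}

\section{Main results and notation}
We work in Hartree units, so our energies are twice those of \cite{AH}. An atom or ion with $N$ electrons and nuclear charge $Z$ is described by
\begin{align*}
\Ha(N,Z):=\sum_{i=1}^N\Big(-\frac12\Delta_{x_i}-\frac{Z}{|x_i|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
\quad\text{on}\quad \bigwedge_{i=1}^N\big(L^2(\R^3)\otimes\C^2\big).
\end{align*}
We write $\Ea(N,Z):=\inf\sigma(\Ha(N,Z))$ and $\Ea(0,Z):=0$. Now let $K\ge2$ nuclei of charges $Z_1,\dots,Z_K\in\N$ be fixed at $\underline R=(R_1,\dots,R_K)$, and let $E(\underline R)$ be the ground-state energy of $\sum_iZ_i$ electrons in their field, the nuclear repulsion included. As $R:=\min_{i\ne j}|R_i-R_j|\to\infty$, this energy tends to
\begin{align*}
E(\infty)=\min\sum_{i=1}^K\Ea(Z_i+n_i,Z_i),
\end{align*}
where the minimum runs over all integers $n_i\ge-Z_i$ with $\sum_in_i=0$, see \cite{MS}. It is conjectured that the neutral atoms are the only minimizer, that is,
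\begin{align*}
\sum_{i=1}^K\Ea(Z_i,Z_i)<\sum_{i=1}^K\Ea(Z_i+n_i,Z_i)\qquad\text{unless } n_1=\dots=n_K=0. \tag{E}
\end{align*}
Anapolitanos and Sigal \cite{AS} showed that Condition (E) is necessary for the van der Waals law
\begin{align}
E(\underline R)-E(\infty)=-\sum_{1\le i<j\le K}\frac{\sigma_{ij}}{|R_i-R_j|^6}+O\Big(\frac1{R^7}\Big),\qquad \sigma_{ij}>0. \label{vdW}
\end{align}
They derived \eqref{vdW} from (E) and a non-degeneracy assumption on the atomic ground states, called Condition (D).

Condition (E) was verified for hydrogen atoms in \cite{AS}. For two helium atoms it follows from the work of Briet, Duclos and Hogreve \cite{Briet}, and for all mixtures of hydrogen and helium it is \cite[Theorem 1.1]{AH}. Liang \cite{Liang} has shown that helium does not bind a third electron. The bounds on the excess charge and the ionization energy in \cite{OpenAI} cover all $Z$, but their constants are not explicit and do not decide (E). Our first result adds lithium.

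\begin{theorem}\label{thmE}
Let $\mu=0.184$. For $Z\in\{1,2,3\}$ and all $N\in\N_0$ with $N\ne Z$,
\begin{align}
\Ea(N,Z)+\mu N>\Ea(Z,Z)+\mu Z. \label{chem}
\end{align}
Consequently, Condition \textup{(E)} holds for all $K\ge2$ and all $Z_1,\dots,Z_K\in\{1,2,3\}$.
\end{theorem}

We take the following results from the literature. The first two are
\begin{align}
\Ea(2,2)\ge-2.9038,\qquad \Ea(3,3)\le-7.478. \label{input1}
\end{align}
They are coarse roundings of a Temple-type lower bound \cite{NN} and of a Rayleigh--Ritz upper bound \cite{SH}, both obtained by high-precision computation. The other three are
\begin{align}
\Ea(2,1)\ge-0.5774,\qquad \Ea(3,2)=\Ea(2,2),\qquad \Ea(N,Z)=\Ea(2Z,Z)\quad(N\ge2Z), \label{input2}
\end{align}
from \cite[Eq. (4)]{Briet}, \cite[Theorem 1.1]{Liang} and \cite{Lieb}, respectively. Every other number used in the proofs is the value of an elementary expression given in the text.

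\begin{remark}
For two lithium atoms, Condition \textup{(E)} contains the inequality $2\Ea(3,3)<\Ea(2,3)+\Ea(4,3)$. Numerically, its two sides differ by about $0.175$, whereas the general lower bounds of \cite[Table 1]{Hofacker} miss $\Ea(3,3)$ by more than $0.8$. Liang \cite{Liang} mentions a computer-assisted study of the maximum ionization of helium and lithium by Shelley, Yang and Tartakovsky, which we have not seen. A bound on the number of bound electrons could replace our estimates for $N\ge5$, but it would not by itself give the above inequality.
\end{remark}

For hydrogen and helium, Condition (D) is a consequence of the positivity of the spatial ground state. The Pauli principle rules out this argument for three electrons. The symmetry of the three-electron ground state was determined for large $Z$ by Friesecke and Goddard \cite{FG}. For $Z=3$ there are very accurate numerical lower bounds for $S$ states \cite{Ronto}, but they take an estimate of the next level as an input. Our second result settles the case $Z=3$.

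\begin{theorem}\label{thmS}
The ground-state space of $\Ha(3,3)$ has dimension two. It is a spin doublet, and its elements are invariant under rotations of the position variables.
\end{theorem}

\begin{kor}\label{korvdW}
The van der Waals law \eqref{vdW} holds for all $K\ge2$ and all $Z_1,\dots,Z_K\in\{1,2,3\}$.
\end{kor}

We do not prove Condition (E) for general $Z$. Our estimates are already too coarse for beryllium.

The proofs rest on writing the lithium Hamiltonian as a dilated helium Hamiltonian plus a hydrogenic one-body term. For two electrons this is the concavity argument used in \cite{Thirring,Hofacker}. We show that the helium part can still be bounded by the helium ground-state energy, up to a small error, when valence electrons are present. The closest earlier argument is that of Liang \cite{Liang} for $\mathrm{He}^-$. It also completes a square around the exact helium ground state, sorts the repulsion by the occupation of a $1s$ orbital, and ends with a radial problem with screening potential $(r^2+\mathrm{const})^{-1/2}$. Our reduction allows several interacting valence electrons. Bounding $|x-y|^{-1}$ from below through projections of $|x-y|$ goes back to Bazley \cite{Bazley}, see also \cite{Hill,Thirring}.

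The paper is organized as follows. Section \ref{secE} contains the proof of Theorem \ref{thmE}, and Section \ref{secS} those of Theorem \ref{thmS} and Corollary \ref{korvdW}. A helium trial function and the one-electron estimates are treated in the appendix.

\section{Proof of Theorem \ref{thmE}}\label{secE}
Most of this section is devoted to the following three bounds.

\begin{proposition}\label{propLi}
We have $\Ea(2,3)\ge-7.2937$, $\Ea(4,3)\ge-7.6615$ and $\Ea(5,3)\ge-7.845$.
\end{proposition}

We first deal with the ions with $2Z$ electrons. For them it suffices to keep the kinetic energy in Lieb's argument \cite{Lieb} and to use the Pauli principle. Throughout, $T=-\frac12\Delta$ and $r=|x|$.

\begin{lemma}\label{lmLieb}
We have $\Ea(4,2)\ge\Ea(3,2)-\frac18$ and $\Ea(6,3)\ge\Ea(5,3)-0.08$.
\end{lemma}

\begin{proof}
Suppose that $\Ea(N-1,Z)-\Ea(N,Z)=\kappa^2/2$ with $\kappa>0$. By the HVZ theorem there is a normalized ground state $\Psi$, and it decays exponentially. We multiply the eigenvalue equation by $|x_i|\overline\Psi$, bound the Hamiltonian of the other electrons by $\Ea(N-1,Z)$, sum over $i$ and use $|x_i|+|x_j|\ge|x_i-x_j|$. This gives
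\begin{align*}
\sum_{i=1}^N\Re\ip{\Psi}{|x_i|(T_i+\kappa^2/2)\Psi}\le NZ-\frac{N(N-1)}2.
\end{align*}
On reduced radial functions of angular momentum $l$, the one-electron form on the left equals
\begin{align*}
\frac12\int_0^\infty\Big(r|f'|^2+\frac{l(l+1)}r|f|^2+\kappa^2r|f|^2\Big)dr.
\end{align*}
This is a Laguerre operator with eigenvalues $\kappa\big(j+\frac12+\sqrt{l(l+1)}\big)$, $j\in\N_0$. Filling the lowest levels, we get $4\kappa\le2$ for $(N,Z)=(4,2)$ and $(5+2\sqrt2)\kappa\le3$ for $(N,Z)=(6,3)$.
\end{proof}

From now on $Z=3$. We fix
\begin{align*}
\zeta=\tfrac{11}4,\qquad\theta=\tfrac7{11},\qquad\ph(x)=(\zeta^3/\pi)^{1/2}e^{-\zeta r},\qquad P=|\ph\rangle\langle\ph|,\qquad Q=1-P,
\end{align*}
and we split $h:=T-3/r$ into
\begin{align*}
h':=\theta T-\frac2r\qquad\text{and}\qquad h'':=\frac1\zeta\Big(T-\frac\zeta r\Big).
\end{align*}
Then $h''\ph=-\frac\zeta2\ph$ and $h''\ge-\frac\zeta2P-\frac\zeta8Q$. The eigenvalues of $h'$ are $e_n=-22/(7n^2)$, and its normalized ground state $\psi\propto e^{-22r/7}$ satisfies
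\begin{align*}
p:=\|Q\psi\|^2=1-(224/225)^3=0.013274\ldots
\end{align*}
On $L^2(\R^6)$ we put $d=|x-y|$, $V=1/d$ and $H':=h'_x+h'_y+V$. A dilation turns $\theta H'$ into the helium Hamiltonian, so the lowest eigenvalue of $H'$ is $E'=\Ea(2,2)/\theta$. Let $\Phi$ be the positive, symmetric ground state of $H'$ with $\ip{\ph\otimes\ph}{\Phi}=1$. The next lemma, proved in Appendix \ref{appA}, provides an approximation of $\Phi$.

\begin{lemma}\label{lmtrial}
There are $\Phi^t\in H^2(\R^6)$ and $\widetilde\Phi\in L^2(\R^6)$ with $\ip{\ph\otimes\ph}{\Phi^t}=1$ and $(Q\otimes Q)(\Phi^t-\widetilde\Phi)=0$ such that
\begin{gather*}
\ip{\Phi^t}{(H'+2.9038/\theta)\Phi^t}\le0.00077,\qquad\|\Phi^t-\ph\otimes\ph\|^2\le0.0211,\\
\|\widetilde\Phi\|^2\le0.0079,\qquad\ip{\widetilde\Phi}{d\,\widetilde\Phi}\le0.0068.
\end{gather*}
\end{lemma}

Together with \eqref{input1}, this gives
\begin{align}
-4.56312\le E'\le-4.5623. \label{Eprime}
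\end{align}

\begin{proof}[Proof of Proposition \ref{propLi} for $N=2$]
In this proof lengths are measured in units of $1/\zeta$. Let $G:=T_x+T_y-|x|^{-1}-|y|^{-1}+1$ and $q:=\theta H'+2.9038$. Then $q\ge0$ by \eqref{input1}, and
\begin{align*}
q=\tfrac72G+\tfrac74V-\tfrac7{16}(T_x+T_y)-0.5962,\qquad\theta\big(\Ha(2,3)+\zeta\big)+2.9038=q+\tfrac74G.
\end{align*}
Moreover, $q[\ph\otimes\ph]=0.06005$, where square brackets denote quadratic forms. The hydrogen bound in the relative coordinate gives $\frac74V-\frac7{16}(T_x+T_y)\le\frac74$. Since $G\ge\frac38$ on $\{\ph\otimes\ph\}^\perp$, we have $q\le6.58\,G$ on this subspace, and hence $\frac74G\ge0.26\,q+0.014$ there. For $\Psi=c\,\ph\otimes\ph+\Psi'$ with $\Psi'\perp\ph\otimes\ph$ we have $G[\Psi]=G[\Psi']$. The Cauchy--Schwarz inequality for $q$ therefore yields
\begin{align*}
q[\Psi]+\tfrac74G[\Psi]\ge\frac{0.26}{1.26}\,|c|^2q[\ph\otimes\ph]+0.014\|\Psi'\|^2\ge0.01239\|\Psi\|^2.
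\end{align*}
Thus $\Ea(2,3)\ge(0.01239-2.9038)/\theta-\zeta\ge-7.2937$.
\end{proof}

For the anions we need several lower bounds on $V$. Let
\begin{align*}
b=\tfrac6{11},\qquad u(x)=(r^2+b^2)^{-1/2}.
\end{align*}
Lemma \ref{lmmean} in the appendix shows that
\begin{align}
\int|x-y|\,\ph(y)^2\,dy\le\frac1{u(x)}. \label{mean}
\end{align}
Let $X$ be the bounded operator with kernel $-\ph(x)u(x)|x-y|u(y)\ph(y)$. Let $U:=(e_3-e_2)Q\Pi_2Q$, where $\Pi_2$ projects onto $\ker(h'-e_2)$. Finally, $\Pi_s$ is the projection onto radial functions and $\Pi_\perp=1-\Pi_s$. On $L^2(\R^6)$ we write $\Pi_{ss}=\Pi_s\otimes\Pi_s$, $\Pi_{\perp\perp}=\Pi_\perp\otimes\Pi_\perp$ and $\Pi_{s\perp}=1-\Pi_{ss}-\Pi_{\perp\perp}$.

\begin{lemma}\label{lmV}
\begin{enumerate}
\item[\bf i)] For fixed $x$, we have $|x-\cdot\,|^{-1}\ge u(x)P$.
\item[\bf ii)] On antisymmetric functions, $V\ge U'\otimes P+P\otimes U'$ with $U':=Q(u-X)Q$.
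\item[\bf iii)] $V\ge U\otimes P+P\otimes U$.
\item[\bf iv)] $V\ge\big(|x|^2+|y|^2\big)^{-1/2}\Big(\Pi_{ss}+\frac1{\sqrt2}\Pi_{s\perp}+\frac1{2+\sqrt2}\Pi_{\perp\perp}\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) follows from the Cauchy--Schwarz inequality and \eqref{mean}.

ii) Write $f\wedge\ph=(f\otimes\ph-\ph\otimes f)/\sqrt2$. Let $F$ be antisymmetric, and let $f\wedge\ph$ with $f\perp\ph$ be its component in the range of $Q\otimes P+P\otimes Q$. With $F'=(uf)\wedge\ph$ we obtain from \eqref{mean} that
\begin{align*}
\ip F{VF}\ge2\Re\ip F{F'}-\ip{F'}{dF'}\ge2\ip f{uf}-\ip f{uf}-\ip f{Xf}.
\end{align*}

iii) We have $V\ge JJ^*$ whenever $J^*dJ\le1$. By rotation and exchange symmetry, it is therefore enough to show that $(e_3-e_2)\ip F{dF}\le1$ for $F=(Qf\otimes\ph\pm\ph\otimes Qf)/\sqrt2$, where $f$ is a normalized $2s$ or $2p$ eigenfunction of $h'$. Now
\begin{align*}
\ip F{dF}^2\le\|dF\|^2\le\|rQf\|^2+\|r\ph\|^2+2|\ip\ph{xQf}|^2,\qquad\|r\ph\|^2=\tfrac{48}{121}.
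\end{align*}
For $2s$ the last term vanishes, and $\|rQf\|\le\frac7{22}\sqrt{42}+\sqrt p\,\|r\ph\|$. For $2p$ we have $\|rQf\|=\frac7{22}\sqrt{30}$, and the last term is at most $2\|r\ph\|^2$. In both cases $\|dF\|^2\le5$, and $(e_3-e_2)\sqrt5<1$.

iv) Fix $|x|$ and $|y|$, let $c=(|x|^2+|y|^2)^{1/2}$, and regard $d\le\sqrt2c$ as an operator in the angular variables. Let $m$ be the angular mean of $d$. Then $(d-m)\Pi_{ss}$ maps into the range of $\Pi_{\perp\perp}$ and has norm $(c^2-m^2)^{1/2}$. Hence
\begin{align*}
d\le\Big(m+\frac{c^2-m^2}{2c}\Big)\Pi_{ss}+\sqrt2c\,(1-\Pi_{ss})+2c\,\Pi_{\perp\perp}.
\end{align*}
The first coefficient is at most $c$, and the claim follows by taking inverses.
\end{proof}

We now remove the two inner electrons. Every spin multiplet has a member with $N_\up-N_\dn\in\{0,1\}$, so for $N=3,4,5$ we work in the sectors $(N_\up,N_\dn)=(2,1),(2,2),(3,2)$. We view them as subspaces of the tensor product of two fermionic Fock spaces over $L^2(\R^3)$, with annihilation operators $a_\up$ and $a_\dn$ acting on the two factors. Then $\Ha(N,3)=\dG(h)+\V$, where $\dG=\dG_\up+\dG_\dn$ and $\V$ is the repulsion. Put
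\begin{align*}
c_\sigma=a_\sigma(\ph),\qquad\nu^1_\sigma=c_\sigma^*c_\sigma,\qquad\nu^0_\sigma=1-\nu_\sigma^1,\qquad k:=Q(h+2u-X)Q.
\end{align*}
The vector $\chi:=c_\up c_\dn\Psi$ describes $N-2$ valence electrons in $\operatorname{Ran}Q$.

\begin{proposition}\label{propcore}
Let $(N,E,\lambda,\gamma)$ be one of
\begin{align*}
(3,\,-7.4775,\,1,\,0.1643),\qquad(4,\,-7.6615,\,0.96,\,0.34),\qquad(5,\,-7.845,\,0.91,\,0.43).
\end{align*}
Then for all $\Psi$ in the form domain,
\begin{align*}
\ip\Psi{(\Ha(N,3)-E)\Psi}\ge\ip\chi{(\dG(k)+\lambda\V+\gamma)\chi}.
\end{align*}
\end{proposition}

\begin{proof}
\underline{Step 1: Splitting $H'$.}
We have $h'\ge e_2-(e_2-e_1)|\psi\rangle\langle\psi|$ and $|\psi\rangle\langle\psi|\le\frac87(1-p)P+8pQ$. Therefore
\begin{align*}
S_2:=h'-\kappa_PP-\kappa_QQ\ge0,\qquad\kappa_P:=-3.444,\quad\kappa_Q:=-1.0361.
\end{align*}
Let $M:=-0.35\,Q-(e_3-e_1)|Q\psi\rangle\langle Q\psi|$. The rank-one part of $M$ has norm at most $0.0371$. By the definition of $U$ we have $Q(h'+U-M)Q\ge(e_3+0.35)Q$, and $e_3+0.35>0$. Hence
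\begin{align*}
S_1:=h'+U-M-\kappa_0P\ge0
\end{align*}
for a sufficiently negative constant $\kappa_0$, whose value will drop out. By Lemma \ref{lmV} iii), $S_0:=V-U\otimes P-P\otimes U\ge0$. Let
\begin{align*}
S:=S_1\otimes P+P\otimes S_1+S_2\otimes Q+Q\otimes S_2+S_0.
\end{align*}
Then
\begin{align}
H'-E'=S+(2\kappa_0-E')P\otimes P+L\otimes P+P\otimes L+m\,Q\otimes Q, \label{split}
\end{align}
where $L=M+(\kappa_P-E')Q$ and $m=2\kappa_Q-E'$. By \eqref{Eprime},
\begin{align*}
0.731\,Q\le L\le0.7692\,Q,\qquad2.49\le m\le2.491.
\end{align*}
Write $\Phi=\ph\otimes\ph+\Phi_1+\Phi_2$ with $\Phi_1=\xi\otimes\ph+\ph\otimes\xi$, $\xi\perp\ph$, and $\Phi_2=(Q\otimes Q)\Phi$. The eigenvalue equation reads
\begin{align}
S\Phi=(E'-2\kappa_0)\,\ph\otimes\ph-L\xi\otimes\ph-\ph\otimes L\xi-m\Phi_2. \label{SPhi}
\end{align}
We decompose $\delta:=\Phi-\Phi^t=\delta_1+\delta_2$ in the same way. The form $H'-E'$ takes the same value on $\delta$ and on $\Phi^t$. Thus \eqref{input1}, \eqref{split} and Lemma \ref{lmtrial} give
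\begin{align}
0.731\|\delta_1\|^2+2.49\|\delta_2\|^2\le0.00077. \label{apriori}
\end{align}

\noindent\underline{Step 2: Splitting $\Ha(N,3)$.}
For a one-electron operator $B$ and a two-electron operator $W$ we define forms
\begin{align*}
\widehat B_\sigma[\Psi]&:=\ip{\Theta_\sigma}{B\Theta_\sigma},&\Theta_\sigma(x)&:=\nu_\sigma^0a_\sigma(x)\Psi,\\
\widehat W[\Psi]&:=\ip\Theta{W\Theta},&\Theta(x,y)&:=\nu^0_\up\nu^0_\dn a_\dn(y)a_\up(x)\Psi,
\end{align*}
where $B$ and $W$ act on the variables $x,y$. Then $\dG_\sigma(B)=\widehat B_\sigma+\nu^1_\sigma\dG_\sigma(QBQ)$. If $B=\kappa P+QBQ$, then $\widehat B_\sigma=\kappa\nu^1_\sigma+\nu^0_\sigma\dG_\sigma(QBQ)$.

The form of $\V$ is a sum of integrals of $V(x,y)\|a_{\sigma'}(y)a_\sigma(x)\Psi\|^2$. We insert $1=\sum_{i,j}\nu^i_\up\nu^j_\dn$ inside the norm and treat the resulting terms separately.
\begin{itemize}
\item The terms with $(i,j)=(1,1)$ add up to $\ip\chi{\V\chi}$.
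\item For opposite spins, the term $(0,0)$ is $\widehat V[\Psi]$. By Lemma \ref{lmV} i), the terms $(1,0)$ and $(0,1)$ add up to at least $\ip\chi{\dG(u)\chi}$.
\item For two spins $\sigma$, the term with $\nu^0_\sigma\nu^1_{-\sigma}$ is at least $\ip\chi{\dG_\sigma(U')\chi}$ by Lemma \ref{lmV} ii). The term with $\nu^0_\sigma\nu^0_{-\sigma}$ is at least $\ip\Psi{\nu^1_\sigma\nu^0_{-\sigma}\dG_\sigma(U)\Psi}$ by Lemma \ref{lmV} iii). The remaining term is nonnegative.
\end{itemize}
Note that $\widehat V=\widehat S_0+\sum_\sigma\nu^1_{-\sigma}\widehat U_\sigma$. We set aside the form
\begin{align*}
\mathbb S:=\widehat S_0+\sum_\sigma\big(\nu^1_{-\sigma}\widehat{(S_1)}_\sigma+\nu^0_{-\sigma}\widehat{(S_2)}_\sigma\big).
\end{align*}
What is left of our lower bound commutes with $\nu^1_\up$ and $\nu^1_\dn$. Let $\Psi_\sigma=\nu^0_\sigma\nu^1_{-\sigma}\Psi$ and $\Psi_2=\nu^0_\up\nu^0_\dn\Psi$. On $\Psi_\sigma$ the remaining operator is
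\begin{align*}
\kappa_P-\tfrac\zeta2+\dG_\sigma(M+Qh''Q)+\dG_{-\sigma}(Q(h+U)Q)\ge\kappa_P-\tfrac\zeta2+\dG\big(M-\tfrac\zeta8Q\big),
\end{align*}
and on $\Psi_2$ it is at least $N(\kappa_Q-\frac\zeta8)$. By the Pauli principle, the rank-one part of $M$ contributes at most once for each spin. Hence
\begin{align}
\ip\Psi{(\Ha(N,3)-E)\Psi}\ge{}&\mathbb S[\Psi]+\ip\chi{(2\kappa_0-\zeta-E+\dG(k)+\V)\chi}\nonumber\\
&+g_1\big(\|\Psi_\up\|^2+\|\Psi_\dn\|^2\big)+g_2\|\Psi_2\|^2, \label{step2}
\end{align}
where $g_1:=-E-4.8932-0.69375(N-1)$ and $g_2:=-E-1.37985N$.

\medskip\noindent\underline{Step 3: Completing the square.}
Let $A^*(F):=\iint F(x,y)a_\up^*(x)a_\dn^*(y)\,dx\,dy$. We claim that
\begin{align}
\mathbb S[\Psi]\ge2\Re\ip\Psi{A^*(S\Phi)\chi}-\ip\Phi{S\Phi}\|\chi\|^2. \label{lift}
\end{align}
This holds for each of the five summands. The one belonging to $S_1\otimes P$ is $\|S_1^{1/2}\nu^1_\dn\Theta_\up\|^2$. We compare $\nu^1_\dn\Theta_\up$ with $\Theta'(x):=a^*_\dn(P\Phi(x,\cdot))\chi$, which lies in the range of $\nu^0_\up\nu^1_\dn$:
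\begin{align*}
\|S_1^{1/2}\nu^1_\dn\Theta_\up\|^2\ge2\Re\ip{\Theta_\up}{S_1\Theta'}-\|S_1^{1/2}\Theta'\|^2.
\end{align*}
The scalar product equals $\ip\Psi{A^*((S_1\otimes P)\Phi)\chi}$. Since $\|a^*_\dn(f)\|=\|f\|$, the last term is at most $\ip\Phi{(S_1\otimes P)\Phi}\|\chi\|^2$. The other one-electron summands are treated identically. For $\widehat S_0$ we compare $\Theta(x,y)$ with $\Phi(x,y)\chi$. This proves \eqref{lift}.

We insert \eqref{SPhi} and \eqref{lift} into \eqref{step2} and minimize over $\Psi_\up$, $\Psi_\dn$ and $\Psi_2$. The anticommutation relations give $\|A^*(F)\chi\|^2\le\|F\|^2\|\chi\|^2+\|A(F)\chi\|^2$, so we arrive at
\begin{align}
\ip\Psi{(\Ha(N,3)-E)\Psi}\ge\ip\chi{(E'-\zeta-E-\varepsilon+\dG(k)+\V)\chi}-\frac{m^2}{g_2}\|A(\Phi_2)\chi\|^2. \label{step3}
\end{align}
Here $\varepsilon=\ell_1\|\Phi_1\|^2+\ell_2\|\Phi_2\|^2$, and $0\le\ell_1\le\ell_2$ are any numbers with $L^2/g_1-L\le\ell_1$ and $m^2/g_2-m\le\ell_2$.

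\medskip\noindent\underline{Step 4: The constants.}
By Lemma \ref{lmtrial}, \eqref{apriori} and the triangle inequality,
\begin{align*}
\sqrt\varepsilon\le\sqrt{0.0211\,\ell_1+0.0079(\ell_2-\ell_1)}+\sqrt{0.00077\max(\ell_1/0.731,\,\ell_2/2.49)}.
\end{align*}
For $N=3$ we have $g_1>1.1$, $g_2>3.3$ and $A(\Phi_2)\chi=0$, so we may take $\ell_1=\ell_2=0$. For $N=4,5$ the vector $\chi$ contains one electron of spin $\dn$ and no electron in $\ph$. Therefore $\|A(\delta_2)\chi\|\le\|\delta_2\|\|\chi\|$ and $A(\Phi_2)\chi=A(\widetilde\Phi)\chi+A(\delta_2)\chi$. The Cauchy--Schwarz inequality gives $\|A(\widetilde\Phi)\chi\|^2\le\ip{\widetilde\Phi}{d\,\widetilde\Phi}\ip\chi{\V\chi}$, and hence
\begin{align*}
\|A(\Phi_2)\chi\|^2\le0.0136\ip\chi{\V\chi}+0.00062\|\chi\|^2.
\end{align*}
The values of $g_1,g_2$ and upper bounds for the other quantities are
\begin{center}
\begin{tabular}{c|cc|cccc}
$N$&$g_1$&$g_2$&$\ell_1$&$\ell_2$&$m^2/g_2$&$\varepsilon$\\\hline
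4&0.68705&2.1421&0.093&0.407&2.9&0.0061\\
5&0.1768&0.94575&2.578&4.071&6.57&0.096
\end{tabular}
\end{center}
Since $E'-\zeta\ge-7.3132$, the proposition follows from \eqref{step3}.
\end{proof}

It remains to bound the valence Hamiltonian. We replace its repulsion by the one-electron operator $Y:=\eta\,\Pi_s+\eta_\perp\Pi_\perp$, where
\begin{align*}
\eta(r):=\frac15\Big(1+\frac{r^4}{4.8^4}\Big)^{-1/4},\qquad\eta_\perp:=\min\big(0.094,\ \eta/\sqrt2\big).
\end{align*}
The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{lmk}
\begin{enumerate}
\item[\bf i)] $k+Y+0.07\ge0$ as a form on $\operatorname{Ran}Q$.
\item[\bf ii)] The operator $k$ has at most one eigenvalue below $-0.164$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propLi} for $N=4,5$]
Since $(a^4+|x|^4)(a^4+|y|^4)\ge a^4(|x|^2+|y|^2)^2$ for $a=4.8$, we have $5\eta(|x|)\eta(|y|)\le0.96\,(|x|^2+|y|^2)^{-1/2}$. Lemma \ref{lmV} iv) therefore gives
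\begin{align*}
0.96\,V\ge5\,(Y\otimes Y)\big(\Pi_{ss}+\Pi_{s\perp}+0.585\,\Pi_{\perp\perp}\big).
\end{align*}
Let $y_i$ be the operator $5Y$ acting on the $i$-th valence electron. By Lemma \ref{lmk} i),
\begin{align*}
\dG(k)+\lambda\V\ge-0.07(N-2)-\frac15\Big(\sum_iy_i-\frac\lambda{0.96}\sum_{i<j}\tau_{ij}y_iy_j\Big),
\end{align*}
where $\tau_{ij}=0.585$ if both electrons are in $\operatorname{Ran}\Pi_\perp$ and $\tau_{ij}=1$ otherwise. All these operators commute. We have $0\le y_i\le1$ on $\operatorname{Ran}\Pi_s$ and $0\le y_i\le0.47$ on $\operatorname{Ran}\Pi_\perp$. The bracket is affine in each $y_i$, so it suffices to evaluate it at the endpoints.

For $N=4$ and $\lambda=0.96$ it is at most $1$, and the right-hand side is at least $-0.34$. For $N=5$ and $\lambda=0.91$ its largest values occur at $(1,1,0)$, $(0.47,0.47,0.47)$ and $(1,0.47,0)$. They are below $1.06$, so the right-hand side is at least $-0.422$. In both cases $\dG(k)+\lambda\V+\gamma\ge0$, and Proposition \ref{propcore} gives $\Ea(N,3)\ge E$.
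\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By the last identity in \eqref{input2}, it is enough to prove \eqref{chem} for $N\le2Z$. Recall that $\Ea(1,Z)=-Z^2/2$.

\medskip\noindent\underline{Case 1: $Z=1$.} We have $\Ea(1,1)-\Ea(2,1)\le0.0774<\mu<\frac12$.

\medskip\noindent\underline{Case 2: $Z=2$.} For $N\le1$ the claim follows from $\Ea(2,2)<-2.9$, see \eqref{Eprime}. For $N=3,4$ it follows from \eqref{input2} and Lemma \ref{lmLieb}.

\medskip\noindent\underline{Case 3: $Z=3$.} By Proposition \ref{propLi} and Lemma \ref{lmLieb}, the numbers $\Ea(N,3)+\mu(N-3)$ for $N=2,4,5,6$ are at least
\begin{align*}
-7.4777,\qquad-7.4775,\qquad-7.477,\qquad-7.373.
\end{align*}
For $N\le1$ they are larger than $-5$. By \eqref{input1}, all of them exceed $\Ea(3,3)$.

\medskip
Finally, we add the inequalities \eqref{chem} for $N=Z_i+n_i$. The terms containing $\mu$ cancel because $\sum_in_i=0$, and we obtain Condition (E).
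\end{proof}

\section{Proof of Theorem \ref{thmS} and Corollary \ref{korvdW}}\label{secS}
\begin{proof}[Proof of Theorem \ref{thmS}]
Since $\Ea(3,3)<\Ea(2,3)$, the energy $\Ea(3,3)$ is an eigenvalue. In the sector $(N_\up,N_\dn)=(2,1)$, Proposition \ref{propcore} and Lemma \ref{lmk} ii) show that $\Ha(3,3)\ge-7.4775$ on a subspace of codimension at most one. By \eqref{input1} and the min-max principle, the ground state $\Psi$ in this sector is unique up to a factor. It is therefore rotation invariant and has a definite total spin. Every spin multiplet meets this sector, so the ground-state space is a single multiplet.

Proposition \ref{propcore} also shows that $\chi\ne0$, that is, $\nu^1_\up\nu^1_\dn\Psi\ne0$. The projection $\nu^1_\up\nu^1_\dn$ commutes with the total spin, and the three-electron states in its range have spin $\frac12$. Hence the multiplet is a doublet.
\end{proof}

\begin{proof}[Proof of Corollary \ref{korvdW}]
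The energy $E(\underline R)$ is the minimum of the energies $E^\sigma(\underline R)$ of the permutation symmetry types $\sigma$ with at most two columns. Let $\alpha$ run through the types of $S_{Z_1}\times\dots\times S_{Z_K}$ contained in $\sigma$. Theorem 1.2 of \cite{AS} has two hypotheses. The first is Condition (E) for the type $\sigma$. The second is Condition (D): for each $\alpha$ of lowest energy, the spatial ground-state space of the separated neutral atoms is a single copy of $\alpha$. The conclusion is \eqref{vdW} for $E^\sigma$, with a minimum over these $\alpha$ on the right-hand side.

By Theorem \ref{thmS} for lithium, and by positivity for hydrogen and helium, the spatial ground states of the separated neutral atoms form a single copy of one irreducible representation $\alpha_0$. If $\sigma$ contains $\alpha_0$, then $\alpha_0$ is the only type of lowest energy and (D) holds. Condition (E) for $\sigma$ follows from Theorem \ref{thmE}, because a symmetry restriction can only raise the ionic energies. The coefficients $\sigma_{ij}$ of \cite{AS} are second-order expressions in the atomic Hamiltonians of type $\alpha_0$, so they are the same for all such $\sigma$. If $\sigma$ does not contain $\alpha_0$, then the limit of $E^\sigma(\underline R)$ as $R\to\infty$ is strictly larger than $E(\infty)$, again by Theorem \ref{thmE}. Such types do not contribute for large $R$.
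\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{lmtrial}}\label{appA}
We measure lengths in units of $1/\zeta$ and use the Hylleraas variables $s=|x|+|y|$, $t=|x|-|y|$, $d=|x-y|$. For functions that are even in $t$, the mean with respect to $(\ph\otimes\ph)^2$ is
\begin{align*}
\langle F\rangle=2\int_0^\infty\!ds\int_0^s\!dd\int_0^d\!dt\;F\,e^{-2s}\,d\,(s^2-t^2).
\end{align*}
We set $\Phi^t=w\,\ph\otimes\ph$ and $\widetilde\Phi=\widetilde w\,\ph\otimes\ph$, where $w$ has the form of Hylleraas' six-term function:
\begin{align*}
w&=0.8155625+0.157d-0.01d^2-0.069s+0.006s^2+0.03t^2,\\
\widetilde w&=-0.18+0.157d-0.01d^2-0.012(s^2-t^2).
\end{align*}
The difference $w-\widetilde w$ is a combination of $1$, $|x|+|y|$ and $|x|^2+|y|^2$, so $(Q\otimes Q)(\Phi^t-\widetilde\Phi)=0$. We have $C:=|x|^{-1}+|y|^{-1}=4s/(s^2-t^2)$ and
\begin{align*}
\tfrac12|\nabla w|^2=w_s^2+w_t^2+w_d^2+2w_d\,\frac{s(d^2-t^2)w_s+t(s^2-d^2)w_t}{d\,(s^2-t^2)}.
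\end{align*}
Thus each of the following means is the integral of a polynomial times $e^{-2s}$. One finds $\langle w\rangle=1$ and, with errors below $10^{-6}$,
\begin{align*}
\langle w^2\rangle&=1.021068,&\langle\tfrac12|\nabla w|^2\rangle&=0.019248,&\langle Cw^2\rangle&=1.969658,\\
\langle w^2/d\rangle&=0.551604,&\langle\widetilde w^2\rangle&=0.007892,&\langle d\,\widetilde w^2\rangle&=0.018674.
\end{align*}
Integration by parts gives
\begin{align*}
\ip{\Phi^t}{(\theta H'+2.9038)\Phi^t}=\tfrac{49}{16}\langle\tfrac12|\nabla w|^2\rangle-\tfrac7{16}\langle Cw^2\rangle+\tfrac74\langle w^2/d\rangle-0.1587\langle w^2\rangle=0.000483\ldots
\end{align*}
Dividing by $\theta$ gives the first bound of the lemma. The other three follow from the list above, the last one after division by $\zeta$.\hfill$\Box$

\section{Analysis of the operator $k$}\label{appB}
\begin{lemma}\label{lmmean}
Estimate \eqref{mean} holds.
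\end{lemma}

\begin{proof}
With $z=\zeta r$, the claim is that
\begin{align*}
D(z):=z\sqrt{z^2+9/4}-1-z^2+(1+z/2)e^{-2z}\ge0.
\end{align*}
We have $D'''=2\big[(1+4z^2/9)^{-5/2}-(1+2z)e^{-2z}\big]$. The logarithm of the quotient of these two terms vanishes at $0$, and its derivative has the sign of $(2z-1)(z-2)$. So $D'''$ has at most two positive zeros. Both $D''$ and $D'$ vanish at $0$ and at $\infty$. By Rolle's theorem, $D''$ has at most one positive zero and $D'$ has none. Since $D(0)=0$ and $D(\infty)=\frac18$, the claim follows.
\end{proof}

In the rest of the appendix we fix an angular momentum $l$ and work with reduced radial functions $f\in H_0^1(0,\infty)$. In particular, $\ph(r)=2\zeta^{3/2}re^{-\zeta r}$. We will use that
\begin{align}
\int_0^\infty\ph^2e^{2r}\,dr=(11/7)^3\le3.881. \label{weight}
\end{align}

\begin{lemma}\label{lmX}
On $\operatorname{Ran}Q$ we have $X\le1.37e^{-2r}$ for $l=0$ and $X\le1.2e^{-2r}$ for $l\ge1$.
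\end{lemma}

\begin{proof}
The kernel of $-|x-y|$ in the sector $l$ is
\begin{align*}
\frac1{2l+1}\Big(\frac{r_<^l}{(2l-1)r_>^{l-1}}-\frac{r_<^{l+2}}{(2l+3)r_>^{l+1}}\Big).
\end{align*}
For $l\ge1$ it lies between $0$ and $\sqrt{rr'}/3$. Since $ru^2\le1/(2b)$, the Cauchy--Schwarz inequality and \eqref{weight} give $X\le\frac{3.881}{6b}e^{-2r}\le1.2e^{-2r}$.

For $l=0$ we drop the second term, as $r_<^2/r_>=\sqrt{rr'}\,e^{-\frac32|\ln(r/r')|}$ is positive definite. Let $v(r)=\int_0^r\ph f$. Then $v(\infty)=0$ because $f\perp\ph$. We integrate by parts in both variables and then use $2|v(r)v(r')|\le|v(r)|^2+|v(r')|^2$:
\begin{align*}
\ip f{Xf}&\le\int u^2|v|^2+b^2\iint r_<\,u(r)^3u(r')^3\,\overline{v(r)}v(r')\\
&\le\int(b+r)u^3|v|^2\le\sqrt2\int u^2|v|^2.
\end{align*}
With $\beta=\frac72$, the positive function $v_0=r^3e^{-\beta r}$ solves $-(r^{-2}e^{\beta r}v_0')'=\beta$. This yields the Hardy inequality
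\begin{align*}
\beta\int\frac{|v|^2}{v_0}\le\int r^{-2}e^{\beta r}|v'|^2=4\zeta^3\int e^{-2r}|f|^2.
\end{align*}
Finally, $u^2v_0\le\frac1{2b}\big(\frac2{\beta e}\big)^2$ and $\sqrt2\cdot\frac{4\zeta^3}\beta\cdot\frac1{2b}\big(\frac2{\beta e}\big)^2=1.361\ldots$
\end{proof}

The next lemma converts the constraint $f\perp\ph$ into a Dirichlet condition. We write $\operatorname{Var}$ for the variance with respect to the probability density proportional to $r^2e^{-7r/2}$.

\begin{lemma}\label{lmnode}
Let $F$ be bounded with $F<\frac92$, and put
\begin{align*}
\mathcal L=-\frac12\partial_r^2-\frac3r+F,\qquad\mathcal E=\Big(\frac92-F\Big)e^{-r/4},\qquad C_F=\frac{3.881\operatorname{Var}(\mathcal E)}{\int\mathcal E\,\ph^2e^{-r/4}}.
\end{align*}
Suppose that $\mathcal L\ge0$ on the functions vanishing at $j\ge1$ given points. Then $\mathcal L+C_Fe^{-2r}\ge0$ on a subspace of $\{\ph\}^\perp$ of codimension at most $j-1$.
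\end{lemma}

\begin{proof}
The function $g=\ph e^{-r/4}\propto re^{-3r}$ satisfies $\mathcal Lg=-\mathcal E\ph$, so $\mathcal L[g]<0$. Under $j-1$ linear conditions on $f$, some $f+cg$ vanishes at all $j$ points. Then
\begin{align*}
0\le\mathcal L[f+cg]\le\mathcal L[f]+\frac{|\ip{\mathcal E\ph}f|^2}{|\mathcal L[g]|}.
\end{align*}
If $f\perp\ph$, we may subtract a constant from $\mathcal E$ in the numerator. The Cauchy--Schwarz inequality and \eqref{weight} finish the proof.
\end{proof}

We verify the hypothesis of Lemma \ref{lmnode} with supersolutions. Recall that $-\frac12\partial_r^2+W$ with Dirichlet conditions is nonnegative on an interval if there is a continuous, piecewise smooth $g>0$ such that $-\frac12g''+Wg\ge0$ and $g'$ has only downward jumps.

Two scalar inequalities will be needed. Let $\omega(r):=2r-2r^2u$. This function is at most $\min(0.328,\,b^2/r)$, and it decreases for $r\ge0.43$. Define
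\begin{align*}
\Lambda(r)&:=0.4125+0.7r+\frac{0.225}r-0.06r^2-\frac12\Big(r-\frac34\Big)^2\Big(0.7+\frac{0.3}r-0.04r\Big)^2,\\
D_s(r)&:=\Lambda-r-\omega-1.5r^2e^{-2r}+r^2(\eta+0.07),\\
D_p(r)&:=0.72-0.335r+0.0511875r^2-\omega-1.2r^2e^{-2r}.
\end{align*}

\begin{lemma}\label{lmscalar}
On $[\frac34,5]$ the function $\Lambda$ is concave, $\Lambda\le1.3$ and $D_s\ge0$. Moreover, $D_p\ge0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The following values are correct to within $0.001$:
\begin{center}\small
\begin{tabular}{c|ccccccccccc}
$r$&0.75&1&1.25&1.5&1.75&2&2.5&3&3.5&4&5\\\hline
$\Lambda$&1.204&1.249&1.275&1.279&1.261&1.222&1.084&0.877&0.615&0.311&$-0.375$\\
$D_s$&0.130&0.071&0.045&0.037&0.038&0.045&0.071&0.114&0.175&0.250&0.431\\
$D_p$&0.060&0.030&0.019&0.018&0.021&0.026&0.037&&&&
\end{tabular}
\end{center}
We have
\begin{align*}
\Lambda''=\big(-0.0096r^2+0.1752r-0.6709\big)+\big(0.34875r^{-3}-0.151875r^{-4}\big).
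\end{align*}
On $[\frac34,5]$ the first bracket increases and the second decreases. Evaluating them at $\frac34,2,4,5$ shows that $\Lambda''<0$. Concavity and the table then give $\Lambda\le1.3$.

On the same interval we have $-\omega''=2b^2u^5(2b^2-r^2)\le0.03$ and $-(r^2e^{-2r})''\le0.42$. Also $(r^2(\eta+0.07))''\le0.54$, because $\eta',\eta''\le0$ there. Hence $D_s''\le1.2$ and $D_p''\le0.7$. Between two grid points at distance $a$, these functions therefore lie at most $1.2a^2/8$ and $0.7a^2/8$, respectively, below their chords. The table now gives $D_s\ge0$ on $[\frac34,5]$ and $D_p\ge0$ on $[\frac34,\frac52]$.

For $r\le\frac34$ the polynomial in $D_p$ is at least $0.497$, while $\omega+1.2r^2e^{-2r}\le0.491$. For $r\ge\frac52$ the corresponding numbers are $0.171$ and $0.166$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmk}]
\underline{Case 1: $l\ge1$.}
By Lemma \ref{lmX}, the form $k+Y+0.07$ is bounded below by $-\frac12\partial_r^2+W$ with
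\begin{align*}
W=\frac{1-\omega}{r^2}-\frac1r-1.2e^{-2r}+\eta_\perp+0.07.
\end{align*}
For $r\le6.8$ we have $\eta_\perp=0.094$, and $g=r^{1.4}e^{-0.475r}$ satisfies $-\frac12g''+Wg=D_p\,g/r^2\ge0$. For $r\ge6.8$ we have $\eta_\perp\ge0.639/r$ and $\omega+1.2r^2e^{-2r}\le0.045$, so
\begin{align*}
W\ge0.07-\frac{0.361}r+\frac{0.955}{r^2}\ge0.037>\frac{0.27^2}2.
\end{align*}
Since $g'/g>-0.27$ at $r=6.8$, we may continue $g$ by a multiple of $e^{-0.27r}$. This proves i) for $l\ge1$. As $\eta_\perp\le0.094$, it also shows that $k\ge-0.164$ in these sectors.

\medskip\noindent\underline{Case 2: $l=0$, part i).}
We apply Lemma \ref{lmnode} with the single point $\frac34$ and
\begin{align*}
F(r)=\begin{cases}2.43-0.475r,&r<\frac34,\\ 3/r-\Lambda(r)/r^2,&\frac34\le r\le5,\\ 3/r+\frac1{32},&r>5.\end{cases}
\end{align*}
On $(0,\frac34)$ we take $g=r(\frac34-r)e^{-\Sigma}$ with $\Sigma'=\frac53-\frac{229}{576}r-\frac1{16}r^2$. Then
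\begin{align*}
\frac3r+\frac{g''}{2g}=\frac{1199}{1152}+\frac{3r}{16}+\frac{(\Sigma')^2}2\le2.43-0.475r-r^2\big(0.025-0.025r-0.002r^2\big)\le F,
\end{align*}
so $g$ is a supersolution. On $(\frac34,5]$ we take $g=(r-\frac34)e^{-\Sigma}$ with $\Sigma'=(r-\frac34)(0.7/r+0.3/r^2-0.04)$. Then $-g''/(2g)=\Lambda/r^2$, that is, $\mathcal Lg=0$. At $r=5$ we have $g'/g=\frac4{17}-0.476>-\frac14$, and we continue $g$ by a multiple of $e^{-r/4}$. Thus the hypothesis of Lemma \ref{lmnode} holds.

To estimate $C_F$ we use the following bounds:
\begin{center}
\begin{tabular}{c|cccc}
range of $r$&$(0,\frac34)$&$[\frac34,2]$&$[2,3]$&$[3,\infty)$\\\hline
$\mathcal E$ lies in&$[2,2.07]$&$[1.9,2.34]$&$[1.41,2.34]$&$[0,2.13]$\\
probability at most&0.488&0.483&0.028&0.002
\end{tabular}
\end{center}
Only the second column needs a comment. There $1.2\le\Lambda\le1.3$ by Lemma \ref{lmscalar}. The inequality $\frac92-3/r+1.3/r^2\le2.34e^{r/4}$ holds at $r=\frac34$, and its left-hand side has the smaller derivative. The function $\frac92-3/r+1.2/r^2$ has its minimum $2.625$ at $r=0.8$ and increases afterwards. Comparing it with $1.9e^{r/4}$ on the intervals cut out by $1.25$, $1.6$ and $1.9$ gives the lower bound.

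Measuring deviations from $2.12$, we obtain $\operatorname{Var}(\mathcal E)\le0.054$. Moreover, $\int\mathcal E\ph^2e^{-r/4}\ge1.9\int_0^2\ph^2e^{-r/4}\ge1.66$, so $C_F\le0.13$. In view of Lemma \ref{lmX}, it remains to show that
\begin{align}
2u-1.5e^{-2r}+\eta+0.07\ge F. \label{last}
\end{align}
On $[\frac34,5]$ this is the inequality $D_s\ge0$. For $r\ge5$, the left-hand side minus $3/r$ is increasing, and it exceeds $0.032>\frac1{32}$ at $r=5$. For $r\le\frac34$ we have $\eta\ge0.1999$, so the difference of the two sides is at least
\begin{align*}
2u-1.5e^{-2r}+0.475r-2.1601.
\end{align*}
This function is concave on $[0,b/\sqrt2]$. It decreases on $[b/\sqrt2,\frac34]$, where $2ru^3\ge1.88$ and $3e^{-2r}\le1.39$. Its values at $0$ and $\frac34$ exceed $0.006$ and $0.018$. This proves \eqref{last}, and hence i).

\medskip\noindent\underline{Case 3: $l=0$, part ii).}
We apply Lemma \ref{lmnode} with the two points $r_\pm=(3\pm\sqrt3)/2$, and with $F=\frac12$ for $r<r_+$ and $F=1.88/r+0.16$ for $r\ge r_+$. Supersolutions are given by the hydrogenic functions $r|1-2r+\frac23r^2|e^{-r}$ on $(0,r_-)$ and $(r_-,r_+)$, and $r(0.56r-1)e^{-0.56r}$ on $(r_+,\infty)$.

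The function $4e^{-r/4}$ has Lipschitz constant $1$, we have $\operatorname{Var}(r)=\frac{12}{49}$, and $|\mathcal E-4e^{-r/4}|\le0.26$. Therefore $\operatorname{Var}(\mathcal E)\le0.76^2$. Since $F\le1$, the denominator of $C_F$ is at least $\frac72(\frac{11}{12})^3$, and so $C_F\le0.84$. By Lemma \ref{lmX}, it now suffices to show that
\begin{align*}
2u-2.3e^{-2r}+0.16\ge F.
\end{align*}
For $r<r_+$ this follows by bounding each term on $[0,\frac12]$, $[\frac12,1]$ and $[1,r_+]$. For $r\ge r_+$ it follows from $b^2/r^2+2.3re^{-2r}\le0.12$. Thus $k\ge-0.16$ on a subspace of codimension at most one of the radial functions in $\operatorname{Ran}Q$. Together with Case 1, this proves ii).
\end{proof}

\end{document}
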